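# A short proof of the Mathias criterion for tree Prikry forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou's criterion says that a sequence is generic for tree Prikry forcing if it eventually follows every ground-model choice of measure-one sets. We prove it by a single recursion, which partitions the nodes into singletons and upper parts of trees from a given dense set. The proof uses no Prikry property, partition theorem, fusion or diagonalization, and the ultrafilters need not be countably complete. The same recursion determines exactly which trees of *filters* satisfy the criterion, answering a question of Benhamou.

## 1. Introduction

### The theorem

Let $V$ be a transitive model of ZFC and let $\kappa$ be an infinite cardinal of $V$. All filters, trees and dense sets belong to $V$. The sequence $C$ may lie in any transitive outer model.

Let $Q=[\kappa]^{<\omega}$ be the set of finite increasing sequences from $\kappa$, called *nodes*. For $X\subseteq Q$ and $a\in Q$, write
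$$X/a=\{\alpha<\kappa : a^\frown\alpha\in X\}.$$
A *tree of filters* is a family $\vec U=\langle U_a:a\in Q\rangle$ of proper filters on $\kappa$, each containing all final segments. In particular, $Q/a\in U_a$.

A *tree with trunk* $s$ is a set $T\subseteq Q$ that contains $s$, is closed under initial segments, and has all its nodes comparable with $s$. Its *crown* is
$$T^+=\{a\in T: a\text{ extends or equals }s\}.$$
The tree is *fat* if $T/a\in U_a$ for all $a\in T^+$. *Tree Prikry forcing* $\mathbb P(\vec U)$ consists of the fat trees, with smaller trees being stronger.

For an increasing sequence $C:\omega\to\kappa$, let $G_C$ be the set of fat trees having $C$ as a branch. This is a filter: the trunks of two members are initial segments of $C$, so their intersection is fat, with the longer trunk. The union of the trunks in $G_C$ is $C$. We call $C$ *generic* if $G_C$ meets every dense set in $V$.

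**Theorem 1** (Benhamou [3]). *Suppose that every $U_a$ is an ultrafilter. Let $C:\omega\to\kappa$ be increasing and satisfy:*

> **(M)** *For every $\langle A_a:a\in Q\rangle\in V$ with $A_a\in U_a$ for all $a$, we have $C(n)\in A_{C\restriction n}$ for all sufficiently large $n$.*

*Then $C$ is generic for $\mathbb P(\vec U)$.*

This is the main theorem of [3], announced in its introduction as Theorem 4.18 and derived as Corollary 4.19. (We use the numbering of the arXiv version.) The further hypothesis $\sup C=\kappa$ made there is not needed.

### Previous work

Mathias [10] proved the original criterion, for Prikry forcing with a normal measure. Koepke, Räsch and Schlicht [9] asked for a tree version, and Benhamou supplied it. His proof goes through a partition theorem and the strong Prikry property.

Adkisson and Ben-Neria [1, Theorem 43] give a choiceless variant for a single countably complete ultrafilter, also through a form of the strong Prikry property. Related criteria appear in determinacy theory; see Ketchersid [7] and Gappo–Müller [5, Lemma 4.5].

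For a single ultrafilter on $\omega$, Khomskii [8, Lemmas 2.5, 3.4 and 3.5] obtains a topological counterpart of Theorem 1 from a pure-extension argument followed by a diagonalization. The other standard tool on $\omega$ is rank analysis, which goes back to Baumgartner and Dordal [2]. For trees, see [4, Definition 2.4], [8, Definition 5.8] and the derivative in [6, §1.B].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. Its rule (i) is the familiar step from rank analysis. The new idea is to interleave that step with the removal of whole crowns of trees from the dense set. This gives one ordinal-valued function, whose eventual value along $C$ identifies the required condition. Section 3 lists the steps of the earlier arguments that this eliminates.

Section 4 uses the same recursion to answer Question 5.2 of [3], which to my knowledge was open. Section 5 deduces the other theorem announced in [3], on classical Prikry forcing. The proof of Theorem 1 does not depend on these later sections.

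## 2. Proof of Theorem 1

We use two immediate facts about trees.

First, the crown of a fat tree is its set of splitting nodes. So $S\subseteq T$ implies $S^+\subseteq T^+$.

Second:

> $(*)$ If $\emptyset\ne R\subseteq Q$ and $R/a\in U_a$ for all $a\in R$, then $R$ contains the crown of a fat tree.

Indeed, pick $s\in R$ as the trunk, and let the crown consist of the nodes reachable from $s$ by one-step extensions within $R$.

**Proof of Theorem 1.** Let $D\in V$ be dense. Working in $V$, we remove the nodes of $Q$ in transfinitely many stages. If the set $R$ of remaining nodes is nonempty, proceed as follows.

* **(i)** If some $a\in R$ has $R/a\notin U_a$, remove one such node $a$.
* **(ii)** Otherwise, by $(*)$ and density, there is $T\in D$ with $T^+\subseteq R$. Remove $T^+$.

Each stage removes something, so eventually every node is removed. Let $\rho(a)$ be the stage at which $a$ is removed, and put
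$$A_a=\{\alpha\in Q/a:\rho(a^\frown\alpha)\le\rho(a)\}.$$
We claim that $A_a\in U_a$. If $a$ was removed by (i), then $A_a$ contains $(Q/a)\setminus(R/a)$, which belongs to the ultrafilter $U_a$. If $a$ was removed by (ii), then $A_a$ contains $T/a\in U_a$.

By (M), the sequence of ordinals $\rho(C\restriction n)$ is eventually nonincreasing, hence eventually constant. So all but finitely many of the nodes $C\restriction n$ are removed at the same stage. That stage removes more than one node, so it removes the crown of some $T\in D$. Since $T$ is closed under initial segments, $C$ is a branch of $T$. Thus $T\in D\cap G_C$. ∎

**The converse.** For any tree of filters, the sequence added by $\mathbb P(\vec U)$ satisfies (M). Given $\langle A_a\rangle$, every fat tree can be pruned so that $T/a\subseteq A_a$ throughout its crown, and every branch of the pruned tree eventually follows $\langle A_a\rangle$. The added sequence is also cofinal in $\kappa$, since a trunk can be extended past any given ordinal below $\kappa$.

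**The version with trees.** In the body of [3], Theorem 4.18 has a different hypothesis: for every family $\langle T(a):a\in Q\rangle\in V$ of fat trees, with $T(a)$ having trunk $a$, the sequence $C$ is a branch of $T(C\restriction n)$ for all large $n$. This implies (M), by taking $T(a)/b=A_b\cap(Q/b)$ at each $b\in T(a)^+$. So Theorem 1 covers that version too.

## 3. Comparison with earlier arguments

**The strong Prikry route.** The proof in [3] has five steps:

1. amalgamation of a family of trees by fusion (Proposition 4.3);
2. a partition theorem making a colouring constant on each level of a fat subtree (Theorem 4.7);
3. the strong Prikry property (Lemma 4.17);
4. the criterion for families of trees, by a further recursive construction (Theorem 4.18);
5. a diagonalization reducing families of trees to families of sets (Corollary 4.19).

Section 2 uses none of these.

Moreover, steps 2 and 3 need countable completeness, which Theorem 1 does not assume. To see this, take $f:\kappa\to\omega$ with all fibres unbounded. Let $U$ be an ultrafilter containing the final segments and all the sets $\{\alpha:f(\alpha)>n\}$, and put $U_a=U$ for all $a$. Call a node $s$ *long* if $s\neq\emptyset$ and $|s|>f(s(0))$.

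The trees with a long trunk form a dense open set $D$. But every level of every fat tree with empty trunk contains a node that is not long. So there is no level all of whose nodes are trunks of members of $D$, contrary to the strong Prikry property. Colouring nodes by whether they are long likewise refutes the partition theorem for this $U$. The proof in Section 2 covers this case without change.

**The rank route.** The shortest alternative I know adapts the rank analysis cited above. Give rank $0$ to the trunks of members of $D$, and give $a$ rank at most $\xi$ if $U_a$-almost all its successors have rank below $\xi$. One must then:

1. prove that every node has a rank, using $(*)$;
2. use strict descent of ranks to bring $C$ to the trunk $s$ of a chosen tree $T_s\in D$;
3. diagonalize the chosen trees, which overlap, by intersecting at each node $a$ the sets $T_s/a$ for all $s$ with $a\in T_s^+$;
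4. prove by induction that $C$ stays in $T_s$ once it reaches a sufficiently late such trunk $s$.

In Section 2, every node receives an ordinal by construction. The chosen crowns are disjoint, so there is nothing to diagonalize. Reaching a tree and staying in it both follow from the single fact that a nonincreasing sequence of ordinals stabilizes.

## 4. Which trees of filters satisfy the criterion?

Question 5.2 of [3] asks for a combinatorial characterization of the trees of filters for which the Mathias criterion holds. It also asks about the cases of a single filter, an $\omega$-sequence of filters and a $\kappa$-sequence of filters.

Say that *the criterion holds for* $\vec U$ if, in every forcing extension, every increasing cofinal $C:\omega\to\kappa$ satisfying (M) is generic for $\mathbb P(\vec U)$. A set $Z\subseteq\kappa$ is *$U_a$-positive* if $\kappa\setminus Z\notin U_a$. A tree $T$ with a trunk is *positive* if $T/a$ is $U_a$-positive for every $a\in T^+$. Positive sets are unbounded, so the crown of a positive tree is again its set of splitting nodes.

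**Theorem 2.** *The criterion holds for a tree of filters $\vec U$ if and only if every positive tree contains a fat tree. In that case, (M) implies genericity in every outer model.*

**Proof.** Suppose that every positive tree contains a fat tree. Repeat the proof of Theorem 1, applying rule (i) when $R/a$ is not $U_a$-positive. Then $(Q/a)\setminus(R/a)\in U_a$, as required. If (i) does not apply, the construction in $(*)$ gives a positive tree whose crown lies in $R$. This tree contains a fat tree, and hence a member of $D$. So (ii) can be carried out, and the rest of the proof is unchanged.

Conversely, suppose that a positive tree $T$ contains no fat tree. Then every fat tree has a node outside $T$, and we may take that node in its crown. Restricting to the nodes comparable with it shows that
$$\{S\in\mathbb P(\vec U):\text{the trunk of }S\text{ is not in }T\}$$
is dense. Hence no branch of $T$ is generic for $\mathbb P(\vec U)$.

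For $a\in T^+$, let $U'_a$ be the proper filter generated by $U_a$ and $T/a$. For all other $a$, let $U'_a=U_a$. Then $T\in\mathbb P(\vec U')$. Forcing with $\mathbb P(\vec U')$ below $T$ adds a cofinal branch of $T$ that satisfies (M) for $\vec U'$, and therefore for $\vec U$. So the criterion fails. ∎

**Corollary 3.**

1. *If $U_a=W_{|a|}$ for all $a$, the criterion holds if and only if all but finitely many $W_n$ are ultrafilters. In particular, it holds for a single filter if and only if that filter is an ultrafilter.*
2. *If $U_a=W_{\max a}$ for all $a\ne\emptyset$, the criterion is equivalent to the following condition. Whenever $\emptyset\neq X\subseteq\kappa$ is $W_\alpha$-positive for all $\alpha\in X$, there is a nonempty $Y\subseteq X$ such that, for every $\alpha\in Y$, $W_\alpha$ is an ultrafilter containing $Y$.*

**Proof.** If a filter $W$ is not an ultrafilter, then every $W$-positive set $X$ has a positive subset outside $W$. If $X\notin W$, take $X$ itself. Otherwise take $X\cap Z$, where neither $Z$ nor its complement belongs to $W$.

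(1) If $W_n$ is an ultrafilter for all $n\geq N$, then restricting a positive tree to a crown node of length at least $N$ gives a fat tree. If there is no such $N$, choose $W_n$-positive sets $Z_n$ with $Z_n\notin W_n$ infinitely often. The tree $\{a\in Q:\forall n<|a|\ \ a(n)\in Z_n\}$ is positive and contains no fat tree.

(2) Assume the stated condition, and let $T$ be positive. Apply the condition to $X=\{\max a:\emptyset\ne a\in T^+\}$ to obtain $Y$. The set
$$R=\{a\in T^+:a\ne\emptyset,\ \max a\in Y\}$$
is nonempty, and $R/a=(T/a)\cap Y\in U_a$ for $a\in R$. By $(*)$, $T$ contains a fat tree.

Conversely, assume the criterion and let $X$ be given. For $\alpha\in X$, choose a $W_\alpha$-positive set $Z_\alpha\subseteq X\setminus(\alpha+1)$, with $Z_\alpha\notin W_\alpha$ unless $W_\alpha$ is an ultrafilter. The tree with trunk $\langle\min X\rangle$ and successor sets $Z_{\max a}$ is positive, so it contains a fat tree $S$. Let $Y=\{\max a:a\in S^+\}$. If $a\in S^+$ and $\alpha=\max a$, then $Y\cap Z_\alpha\supseteq S/a\in W_\alpha$. Hence $W_\alpha$ is an ultrafilter containing $Y$. ∎

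## 5. Classical Prikry forcing

Let $\kappa$ be regular and uncountable, and let $U$ be a proper filter on $\kappa$ containing the final segments. Put $U_a=U$ for all $a$.

Classical Prikry forcing $P(U)$ consists of the pairs $(s,H)$ with $s\in Q$, $H\in U$ and $H\subseteq Q/s$. We identify $(s,H)$ with the fat tree whose crown is $\{s^\frown t:t\in[H]^{<\omega}\}$. This makes $P(U)$ a suborder of $\mathbb P(\vec U)$.

The *classical criterion* says that every increasing $\omega$-sequence almost contained in every member of $U$ is $P(U)$-generic. The filter $U$ is *Rowbottom* if for every $F:Q\to\lambda$ with $\lambda<\kappa$, there is $H\in U$ such that $F$ is constant on each $[H]^n$.

**Theorem 4** (Benhamou [3, Theorem 3.21]). *The classical criterion holds if and only if $U$ is a Rowbottom ultrafilter.*

**Proof.** Call $U$ *Ramsey* if every $f:[\kappa]^2\to2$ has a homogeneous set in $U$. Rowbottom filters are Ramsey. We show that the criterion implies Ramsey, and that Ramsey implies both properties in the theorem. The first step is Benhamou's argument, and the facts about Ramsey filters are classical.

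*The criterion implies Ramsey.* Suppose that $f$ has no homogeneous set in $U$. Then every member of $U$ has a finite nonhomogeneous subset, so by density no generic sequence is homogeneous. But by Ramsey's theorem, a generic sequence has an infinite homogeneous subsequence. That subsequence is still almost contained in every member of $U$, so the criterion fails.

From now on, let $U$ be Ramsey.

*Completeness and diagonalization.* Given $g:\kappa\to\lambda$ with $\lambda<\kappa$, colour each pair according to whether $g$ agrees on it. A homogeneous set in $U$ has size $\kappa$, so $g$ is constant on it. Thus $U$ is a $\kappa$-complete ultrafilter.

Given sets $A_a\in U$ for $a\in Q$, put $E_\beta=\bigcap\{A_a:a\in[\beta+1]^{<\omega}\}\in U$. Colour $\beta<\alpha$ according to whether $\alpha\in E_\beta$, and let $H\in U$ be homogeneous. Since $H\cap E_\beta$ is unbounded for every $\beta$, we obtain:

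> $(\dagger)$ $\alpha\in A_a$ whenever $\beta<\alpha$ are in $H$ and $a\in[\beta+1]^{<\omega}$.

*Ramsey implies the criterion.* A sequence $C$ almost contained in every member of $U$ satisfies (M), by $(\dagger)$ with $\beta=C(n-1)$. By Theorem 1, it suffices to show that $P(U)$ is dense in $\mathbb P(\vec U)$.

Given a fat tree $T$ with trunk $s$, apply $(\dagger)$ with $A_a=T/a$ for $a\in T^+$ and $A_a=\kappa$ otherwise. Choose $\beta\in H$ above all entries of $s$. By induction on length, every node of $(s,H\setminus(\beta+1))$ lies in $T$.

*Ramsey implies Rowbottom.* Given $F:Q\to\lambda$ with $\lambda<\kappa$, put $F_0=F$. Let $F_{k+1}(a)$ be the value that $F_k(a^\frown\alpha)$ takes for $U$-almost all $\alpha$. Apply $(\dagger)$ to the sets
$$A_a=\{\alpha\in Q/a:\forall k<\omega\ \ F_k(a^\frown\alpha)=F_{k+1}(a)\}\in U.$$
For every $a\in[H\setminus\{\min H\}]^n$, deleting the entries of $a$ one at a time from the end gives $F(a)=F_n(\emptyset)$. ∎
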